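\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,hyperref}

\theoremstyle{definition}
\newtheorem{defi}{Definition}[section]
\theoremstyle{remark}
\newtheorem{question}[defi]{Question}
\theoremstyle{plain}
\newtheorem{theo}[defi]{Theorem}
\newtheorem{prop}[defi]{Proposition}
\newtheorem{lemma}[defi]{Lemma}

\newcommand{\zz}{\mathbb{Z}}
\newcommand{\rr}{\mathbb{R}}
\newcommand{\cc}{\mathbb{C}}
\newcommand{\pp}{\mathbb{P}}
\newcommand{\dd}{\mathbb{D}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\inte}{\operatorname{int}}
\newcommand{\step}[1]{\medskip\noindent\underline{#1}.\ }

\title[Projective bundles over four-manifolds]{Symplectic forms on projective bundles over four-manifolds, and the volume obstruction}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

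\begin{abstract}
We determine which minimal coupling classes with small fibres contain a symplectic form, on the projectivization of any complex vector bundle over any closed symplectic four-manifold. Below a threshold that depends only on the base and on the rank, positivity of the volume is necessary and sufficient. We also compute the asymptotics of the weak coupling constant as the discriminant of the bundle tends to $+\infty$, and show that this constant stays bounded away from zero as the discriminant tends to $-\infty$.

The forms are glued from three kinds of pieces: connections on a ball that use up almost all of its volume, connections concentrated near Lagrangian tori that create volume, and flat Hamiltonian bundles over surfaces.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Minimal coupling, which goes back to Thurston, Sternberg and Weinstein \cite{Thurston,Weinstein,GLS}, is one of the oldest ways of producing closed symplectic manifolds. Let $V$ be a complex vector bundle of rank $r\geq 2$ over a closed symplectic manifold $(S,\sigma)$, let $\pp(V)$ be its bundle of lines, and let
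\[
u=c_1(\OO(1))+\tfrac1r c_1(V)\in H^2(\pp(V);\rr)
\]
be the coupling class. A connection on $V$ gives a closed form in the class $[\sigma]+au$, which is symplectic when $a>0$ is small compared with the inverse of the curvature. The construction does not say for which $a$ the class actually contains a symplectic form. This is a basic case of the existence problem for symplectic forms in a prescribed class, which is open in dimensions six and higher.

The question has mostly been studied when the base is a surface. Symplectic forms on ruled surfaces were classified by Lalonde and McDuff \cite{LM}. Polterovich \cite{Pol96,Pol98} introduced the weak coupling constant, which measures how far coupling can be pushed, and related it to Gromov's K-area and to Hofer's metric. Entov \cite{Entov} related coupling over surfaces of higher genus to commutator length in the Hamiltonian group.

Much less is known over a four-dimensional base. Lindsay and Panov \cite{LP} showed that some of Tolman's symplectic forms, on one $\cc\pp^1$-bundle over $\cc\pp^2$, have no compatible K\"ahler metric. On the side of rigidity, Savelyev \cite{Savelyev} found symplectic analogues of jumping lines over projective spaces. We know of no sharp result over a general four-manifold.

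In this dimension there is an evident obstruction. Put
\[
m=\binom{r+1}{2},\qquad \vol(S)=\int_S\sigma^2,\qquad
\Delta(V)=\int_S\Big(c_2(V)-\frac{r-1}{2r}c_1(V)^2\Big).
\]
Then
\begin{equation}\label{eq:volume}
\int_{\pp(V)}([\sigma]+au)^{r+1}=a^{r-1}\big(m\vol(S)-a^2\Delta(V)\big),
\end{equation}
and this number has to be positive. We prove that for small fibres there is no other obstruction, where the meaning of ``small'' does not depend on the bundle.

\begin{theo}\label{th:main}
Let $(S,\sigma)$ be a closed connected symplectic four-manifold, and let $r\geq2$. There is $a_0>0$ such that, for every complex vector bundle $V\to S$ of rank $r$ and every $0<a<a_0$, the class $[\sigma]+au$ contains a symplectic form inducing the natural orientation of $\pp(V)$ if and only if
\[
a^2\Delta(V)<m\vol(S).
\]
\end{theo}

Neither $[\sigma]$ nor $a$ is assumed rational. When $\Delta(V)$ is large the inequality forces $a<a_0$, so the theorem decides the question for all $a>0$. When $\Delta(V)\leq0$ it gives an interval of symplectic classes that does not shrink, although by Chern--Weil theory the curvature of every connection blows up as $\Delta(V)\to-\infty$.

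We do not claim that the forms of Theorem~\ref{th:main} make all the fibres symplectic. With that requirement we obtain an asymptotic statement. Following Polterovich, let $a(V)$ be the supremum of the $a$ for which there is a smooth family of closed forms $\omega_b\in[\sigma]+bu$, $0\leq b\leq a$, that starts at the pullback of $\sigma$, restricts to $b$ times the Fubini--Study form on each fibre, and is symplectic for $b>0$.

\begin{theo}\label{th:weak}
Fix $(S,\sigma)$ and $r$ as above. Then $a(V)^2\Delta(V)\to m\vol(S)$ as $\Delta(V)\to+\infty$. For every $D$, the infimum of $a(V)$ over the bundles with $\Delta(V)\leq D$ is positive.
\end{theo}

These statements are analogous to packing stability, discovered by Biran \cite{Biran99}, and proved for all closed four-manifolds by Buse, Hind and Opshtein \cite{BHO} and for those with smooth boundary by Edtmair \cite{Edtmair}. See also \cite{OpenAI} for recent flexibility results on ball packings in higher dimensions.

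The link with packings is direct. Rescale so that $a=1$. We show that inside any ball of capacity greater than $1$ one can raise $c_2$ by $m$, which by \eqref{eq:volume} uses up almost all of the volume above that ball. It is then natural to start from a fixed bundle and fill the base with such balls.

This alone cannot give a sharp answer. It only reaches one residue of $c_2$ modulo $m$, and when $c_1(V)$ is not divisible by $r$ the initial connection cannot be trivial everywhere, so that some volume is out of reach. We collect all of the remaining volume above a single toric domain, whose shape depends on the point of the fibre. There we trade it for second Chern class, using a flat Hamiltonian bundle over a surface of large genus. That bundle is provided by Banyaga's perfectness theorem \cite{Banyaga}. The use of this theorem in volume-filling problems is due to Edtmair \cite{Edtmair}, and the relation between commutators and coupling appears in \cite{Entov}.

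\step{Organization of the paper}
Section~\ref{sec:charges} sets up the language for local modifications of a projective bundle. Section~\ref{sec:ball} builds two families of connections on the ball. Section~\ref{sec:flat} builds the piece that absorbs the remaining volume. Section~\ref{sec:constr} assembles the pieces and proves both theorems. Section~\ref{sec:future} lists some questions left open.

\section{Charges}\label{sec:charges}

\subsection{Coupling forms}

Let $F=\cc\pp^{r-1}$, with the Fubini--Study form $\omega_F$ for which lines have area $1$. Let $B(c)=\{\pi|z|^2<c\}\subset(\cc^2,\omega_0)$, so that $\vol B(c)=c^2$. Let $\dd(\rho)$ be the open disc of area $\rho$, with form $ds\wedge d\theta$, where $s=\pi|w|^2$. All angles have period $1$, and we omit pullbacks by bundle projections from the notation.

Let $A$ be a unitary connection on $V$, and let $R=\frac{i}{2\pi}F_A$. The induced connection on $\OO(1)\to\pp(V)$ has a Chern form $\eta_A$. For the splitting into vertical and horizontal spaces at the line spanned by a unit vector $v$,
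\[
\eta_A=\omega_F\oplus\big(-\langle Rv,v\rangle\big).
\]
The fibre integrals of $\eta_A^{r-1}$, $\eta_A^r$ and $\eta_A^{r+1}$ are the Chern--Weil forms of $1$, $-c_1$ and $c_1^2-c_2$. This gives \eqref{eq:volume}.

\begin{defi}(Admissible connections)
A unitary connection over a symplectic four-manifold $(U,\sigma)$ is \emph{admissible} if $(\mu\sigma-\langle Rv,v\rangle)^2>0$ for all unit vectors $v$ and all $\mu\geq1$. The forms $\mu\sigma+\eta_A$ are then symplectic.
\end{defi}

\subsection{Gluing}

For $q\in\zz$, let $V_q$ be the rank $r$ bundle on an oriented four-ball, trivialized near the boundary, with relative second Chern number $q$. \emph{Inserting the charge $q$} in a bundle means trivializing it over a closed ball and replacing it there by $V_q$.

\begin{defi}(Regions)
A \emph{region} is an open subset $\U$ of the projectivization of a rank $r$ bundle over an oriented four-manifold, together with a symplectic form on $\U$.
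\begin{itemize}
\item It \emph{carries the charge $q$} if one can insert finitely many charges of sum $q$, at disjoint balls whose preimages lie in $\U$, so that the modified open set has a symplectic form that equals the given one outside a compact set.
\item An embedding of regions is \emph{standard} if it is isotopic, through smooth embeddings, to the restriction of a bundle map covering an orientation preserving embedding of the bases.
\end{itemize}
\end{defi}

For example, $B(c)\times F$ carries the charge $q$ if $V_q\to B(c)$ has an admissible connection that is trivial outside a compact set.

\begin{lemma}(Gluing)\label{lem:glue}
Suppose that the regions $\U_i$ carry the charges $q_i$, and that their disjoint union has a standard symplectic embedding $\iota$ in a region $\U$. Then $\U$ carries the charge $\sum q_i$.

Suppose moreover that $\U$ is a whole projective bundle over $S$, with a form in the class $[\sigma]/a+u$, and that $\iota$ is isotopic to a bundle map whose image lies over a disjoint union of balls. Then the new form also lies in the class $[\sigma]/a+u$.
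\end{lemma}

\begin{proof}
Let $\iota_0$ be the bundle map, and let $K\subset\bigsqcup\U_i$ be a compact set containing all the modifications. Transporting them by $\iota$ gives a symplectic manifold. By isotopy extension there is a compactly supported diffeomorphism $\Theta$ of $\U$, isotopic to the identity, with $\Theta\circ\iota=\iota_0$ near $K$. It identifies this manifold with the one obtained by inserting the charges along $\iota_0$.

In the second situation, the new form equals the image of the old one under $\Theta$ over the complement of the balls. Restriction to that complement is injective on the second cohomology of the new projective bundle, and the two coupling classes agree there.
\end{proof}

\section{Connections on the ball}\label{sec:ball}

\subsection{The charge $m$}

\begin{prop}\label{prop:unit}
For every $c>1$, the bundle $V_m\to B(c)$ has an admissible connection that is trivial outside a compact set.
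\end{prop}

\begin{proof}
Fix $1<c'<c$. Let $\omega$ be the Fubini--Study form on $\cc\pp^2$ with lines of area $1$, let $L=\{z_0=0\}$ and $\omega_L=\omega|_L$, and let $p$ be the projection to $L$ from $[1:0:0]$.

\step{A semi-negative bundle}
Take the monomials $z_1^jz_2^{r-j}$, $0\leq j\leq r$, and add $z_0^r$ to the one with $j=1$. Since $r\geq2$, these polynomials have no common zero. They define a bundle
\[
K=\ker\big(\OO^{r+1}\to\OO(r)\big).
\]
Its total Chern class is $(1+r[\omega])^{-1}$, so $V=K(1)$ has $c_1=0$ and $c_2=m$. The polynomials restrict to a basis of $H^0(\OO_L(r))$, so $K|_L\simeq\OO_L(-1)^r$.

Curvature decreases in holomorphic subbundles, so the induced metric on $K$ is Griffiths semi-negative. Hence the Chern connection $A$ of $V$ satisfies $\langle Rv,v\rangle\leq\omega$. Let $A_L$ be its restriction to $L$.

\step{Straightening near the line}
Near $L$, identify $V$ with $p^*(V|_L)$ by radial parallel transport in the fibres of $p$. Then $A=p^*A_L+b$, where $b$ vanishes at the points of $L$. For small $\epsilon$, choose a logarithmic cutoff $0\leq\chi\leq1$ that equals $0$ near $L$, equals $1$ outside the $\epsilon$-neighbourhood of $L$, and satisfies $|d\chi|\leq\epsilon/\operatorname{dist}(\cdot,L)$. The curvature of $A'=p^*A_L+\chi b$ is
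\[
(1-\chi)\,p^*F_{A_L}+\chi F_A+d\chi\wedge b+(\chi^2-\chi)\,b\wedge b .
\]
The last two terms are $O(\epsilon)$, and $p^*\omega_L\leq(1+O(\epsilon))\,\omega$ on that neighbourhood. As $c'>1$, for small $\epsilon$ the forms $\mu c'\omega-\langle R'v,v\rangle$ tame the complex structure for all $\mu\geq1$. So $A'$ is admissible for $c'\omega$.

\step{Unwinding in a shell}
Interpolate linearly between the induced metric on $K|_L$ and the standard metric on $\OO_L(-1)^r$. Each intermediate metric is induced on the diagonal of an orthogonal sum of semi-negative bundles, so it is semi-negative. Twist by $\OO(1)$ and identify the metrics by isometries. We get a path of unitary connections $A_\xi$ on $V|_L$, for $c'\leq\xi\leq c$, with $\langle R_\xi v,v\rangle\leq\omega_L$. It goes from $A_L$ to a trivial connection, and we take it constant near both ends.

The radial symplectomorphism $(\cc\pp^2\setminus L,c'\omega)\simeq B(c')$ turns $p$ into the Hopf map. Put $\xi=\pi|z|^2$, so that $\omega_0=d(\xi\alpha)$ with $d\alpha=p^*\omega_L$. Extend $A'$ to the shell $c'\leq\xi<c$ by $p^*A_\xi$. There,
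\[
\mu\omega_0-\langle Rv,v\rangle
=d\xi\wedge(\mu\alpha-p^*\zeta)+p^*\big(\mu\xi\omega_L-\langle R_\xi v,v\rangle\big),
\]
where $\zeta$ is a covector on $L$ coming from $\partial_\xi A_\xi$. Since $L$ has dimension two, $\zeta$ drops out of the square, which is
\[
2\mu\,d\xi\wedge\alpha\wedge p^*\big(\mu\xi\omega_L-\langle R_\xi v,v\rangle\big)>0 .
\]
The connection is therefore admissible. It is trivial near $\partial B(c)$, and the relative second Chern number is $c_2(V)=m$.
\end{proof}

\subsection{Negative charges}

The next construction uses Thom forms of Lagrangian tori. Gompf \cite{Gompf} uses such forms to perturb a symplectic form. Here they are taken with arbitrarily large coefficients.

\begin{prop}\label{prop:neg}
There is $c_0$, depending only on $r$, such that for every integer $q<m$ the bundle $V_q\to B(c_0)$ has an admissible connection that is trivial outside a compact set.
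\end{prop}

\begin{proof}
Take two round circles in $\cc$ that meet transversely in two points, and thin annuli $P$, $P'$ around them. Let $f$ be a monotone function of the distance to the centre of $P$, passing from $0$ to $1$ within a compact part of $P$. Define $f'$ in the same way for $P'$, and set
\[
\tau=df(z_1)\wedge df(z_2),\qquad \tau'=df'(z_1)\wedge df'(z_2).
\]
Then $\tau^2=\tau'^2=\tau\wedge\omega_0=\tau'\wedge\omega_0=0$. The set $(P\times P)\cap(P'\times P')$ has four components $Q_j$. On each of them $\tau\wedge\tau'$ has a constant sign $e_j=\pm1$ wherever it is nonzero, and has integral $e_j$.

The form $\tau$ is the Chern form of a line bundle $M$ with connection on $P\times P$, trivialized together with its connection outside a compact set. Indeed one can pull back such a bundle from the square by $(f(z_1),f(z_2))$. For $n\geq0$, let $M'$ be the analogous bundle on $P'\times P'$ with Chern form $n\tau'$.

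On $P\times P$, let $\mathcal M$ be $M$ tensored over each $Q_j$ with $M'^{\,e_j}$. On $P'\times P'$, let $\mathcal M'$ be $M'$ tensored over each $Q_j$ with $M^{e_j}$. Then $\mathcal M'=\mathcal M^{e_j}$ on $Q_j$. Glue $\mathcal M\oplus\mathcal M^{-1}$ to $\mathcal M'\oplus\mathcal M'^{-1}$ over $Q_j$ by the identity if $e_j=1$, and by $\left(\begin{smallmatrix}0&-1\\1&0\end{smallmatrix}\right)$ if $e_j=-1$. This gives an $SU(2)$-connection on $U=(P\times P)\cup(P'\times P')$. Locally $R=\operatorname{diag}(\kappa,-\kappa)$, with
\[
\kappa\wedge\omega_0=0,\qquad \kappa^2=2n\,|\tau\wedge\tau'|\geq0 .
\]

Outside a compact set $Z\subset U$, it agrees with the flat bundle on $U$ defined by the gluing matrices. Both $Z$ and this flat bundle are independent of $n$. Every $SU(2)$-bundle on the open four-manifold $U$ is trivial, so near $Z$ the flat connection agrees with a fixed compactly supported connection on the trivial bundle over $\cc^2$. Use the latter outside $Z$, and add a trivial summand $\cc^{r-2}$. We get connections supported in a fixed ball, with $c_2=-\int\kappa^2=-8n$.

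Near $Z$, the form $\langle Rv,v\rangle$ is a real multiple of $\kappa$, so $(\mu\omega_0-\langle Rv,v\rangle)^2\geq\mu^2\omega_0^2$ for all $\mu>0$. Elsewhere the curvature does not depend on $n$. So all these connections are admissible for one large multiple of $\omega_0$.

Finally write $q=q'-8n$ with $0\leq q'<\max(m,8)$ and $n\geq0$. Put a fixed connection on $V_{q'}$ over a disjoint ball, and rescale.
\end{proof}

\section{Flat Hamiltonian bundles}\label{sec:flat}

For $[v]\in F$ with $|v|=1$, put $y_j=|v_j|^2-\frac1r$. These functions Poisson commute, and have sum zero and mean zero. We write $y=y_1$, let $J=[-\frac1r,1-\frac1r]$ be its range, and let $\overline{y^2}$ be the mean of $y^2$ on $F$.

\subsection{Bundles over a surface with boundary}

Let $Y=\dd(\rho)\times F$, with its product form $\omega_Y$. Let $Q_t\colon\dd(\rho)\to SU(r)$ be a based loop of compactly supported maps that represents a generator of $\pi_3(SU(r))$. We view it as a loop of diffeomorphisms of $Y$.

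\begin{lemma}\label{lem:loop}
If $\rho$ is large, the loop $Q_t$ is homotopic, through loops of compactly supported diffeomorphisms, to a loop $\beta$ in $\operatorname{Ham}_c(Y)$.
\end{lemma}

\begin{proof}
Take $Q_t$ to be the rescaling of a fixed loop. For large $\rho$, the forms $ds\wedge d\theta+\eta_A$ with $A=t'Q_t^{-1}dQ_t$ and $0\leq t'\leq1$ are symplectic. They join $\omega_Y$ to $Q_t^*\omega_Y$. They differ from $\omega_Y$ by the differentials of compactly supported forms, which vanish for $t=0,1$. Moser's argument with parameters gives a contractible loop $\psi_t$ such that $Q_t\circ\psi_t$ preserves $\omega_Y$. This loop is Hamiltonian because $H^1_c(Y;\rr)=0$.
\end{proof}

From now on we fix such a $\rho$, and take it to be an integer. We also fix a smooth, convex, nonincreasing function $h\geq0$ on $[0,\infty)$, supported in $[0,\rho)$, with $2\int h(s)\,ds=1$.

Let $G$ be the universal cover of $\operatorname{Ham}_c(Y)$. The loop $\beta$ is a central element of $G$. The Calabi homomorphism $G\to\rr$ sends the isotopy generated by $H_t$ to $\int_0^1\!\int_YH_t\,\omega_Y^r\,dt$. Banyaga's theorem \cite{Banyaga} states that, on a connected noncompact symplectic manifold, the kernel of this homomorphism is perfect. In particular its elements are products of commutators.

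Let $\Sigma_1$ be a compact connected oriented surface with one boundary circle. Let $\gamma_1$ be a $1$-form on $\Sigma_1$ with $d\gamma_1\geq0$ and $\int d\gamma_1=1$. Assume that on a collar $\gamma_1$ is pulled back from a form on the boundary that vanishes near a base point. For $H\in C_c^\infty(Y)$, put
\[
\Omega_H=\omega_Y+d(H\gamma_1)\quad\text{on }\Sigma_1\times Y .
\]
Its holonomy along the boundary is the time-one flow $\phi_H\in G$ of $H$, and we fix the sign convention for flows in this way. We regard $\inte\Sigma_1\times Y$ as the trivial projective bundle over $\inte\Sigma_1\times\dd(\rho)$.

\begin{lemma}(Flat fillings)\label{lem:flat}
After replacing $\beta$ by its inverse if necessary, the following holds. Suppose that $\phi_H\beta^{-n}$ is a product of at most $\operatorname{genus}(\Sigma_1)$ commutators. Then the manifold obtained by inserting the charge $n$ in $\inte\Sigma_1\times Y$ has a closed $2$-form $\Omega$ that equals $\Omega_H$ outside a compact set, is symplectic on the fibres over $\Sigma_1$, and satisfies $\Omega^{r+1}=0$.
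\end{lemma}

\begin{proof}
Remove a small disc $D$ from $\Sigma_1$. What is left retracts onto the wedge of $\partial\Sigma_1$ and $2\operatorname{genus}(\Sigma_1)$ further circles. Over $\partial\Sigma_1$ use the Hamiltonian connection $H\gamma_1$. Over the other circles use Hamiltonian paths, stationary near the vertex, that represent the entries of the commutators. Pull back by the retraction.

We get a closed form $\Omega=\omega_Y+d\mathbf H$, where $\mathbf H$ is a $1$-form with values in $C_c^\infty(Y)$. Locally it is pulled back from $\rr\times Y$, so $\Omega^{r+1}=0$ and the connection is flat. The entries can be assigned so that the holonomy around $\partial D$ is $\beta^n\in G$. Near $\partial D$, parallel transport then identifies $\Omega$ with $\omega_Y$, and we glue in $(D\times Y,\omega_Y)$.

By Lemma~\ref{lem:loop}, the clutching loop is homotopic to $Q_t^{\pm n}$ with compact support. The result is therefore the bundle of charge $\pm n$, by a diffeomorphism over $\Sigma_1$ that is the identity outside a compact set. The sign does not depend on $H$, $n$ or $\Sigma_1$, and we choose $\beta$ to make it positive.
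\end{proof}

\begin{prop}(Trading volume for charge)\label{prop:trade}
There is $C_0$, depending only on $r$, with the following property. Let $n,\nu\geq0$ be integers, let $b\in\rr$, and suppose that
\begin{equation}\label{eq:g}
g(y)=\frac nm+by+\nu\big(y^2-\overline{y^2}\big)
\end{equation}
is positive on $J$. Put $H=g(y)h(s)$. If $\Sigma_1$ has genus at least $C_0(n+\nu+1)$, then for every area form $\tau$ on $\Sigma_1$ the region $(\inte\Sigma_1\times Y,\ \Omega_H+\tau)$ carries the charge $n$.
\end{prop}

\begin{proof}
We first show that $\beta$ and $\phi_{h/m}$ have the same Calabi invariant. Let $e\in\rr$ be the number for which $\beta$ and $\phi_{eh}$ have the same invariant. By Banyaga's theorem, Lemma~\ref{lem:flat} applies with $H=eh$, $n=1$ and some genus, and gives a form $\Omega$.

Here $\Omega_H=\sigma_0+\omega_F$, where $\sigma_0=ds\wedge d\theta+d(eh\gamma_1)$ satisfies $\int\sigma_0^2=e$. Let $A$ be an $SU(r)$-connection of charge $1$ supported in a ball. By the Leray--Hirsch theorem, a projective bundle over $\inte\Sigma_1\times\dd(\rho)$ has $H^2_c=0$. So $\Omega$ and $\sigma_0+\eta_A$ differ by the differential of a compactly supported form, and
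\[
0=\int\Omega^{r+1}=\int(\sigma_0+\eta_A)^{r+1}=me-1 .
\]

Now take $H=g(y)h(s)$. Functions of $s$ and the $y_j$ Poisson commute, and $\beta$ is central. Hence
\[
\phi_H\beta^{-n}=\big(\phi_{h/m}\beta^{-1}\big)^n\cdot\big(\phi_{(y^2-\overline{y^2})h}\big)^\nu\cdot\phi_{byh}.
\]
The two elements in parentheses are fixed and have Calabi invariant zero. Each is a product of a fixed number of commutators.

The last factor is a product of $r-1$ commutators, whatever the value of $b$. To see this, take a Hamiltonian on $F$ whose time-one map exchanges $v_1$ and $v_j$, and multiply it by a cutoff function of $s$ equal to $1$ near the support of $h$. This gives $\psi_j\in G$ with $(y_1h)\circ\psi_j=y_jh$. So $\phi_{b(y_1-y_j)h/r}$ is a commutator, and $y=\frac1r\sum_j(y_1-y_j)$.

Lemma~\ref{lem:flat} thus applies. The form $\Omega+\tau$ is symplectic, since its top power is $(r+1)\,\tau\wedge\Omega^r$.
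\end{proof}

\subsection{Handles in a ball}

To use Proposition~\ref{prop:trade} we need many handles that take up almost no volume. They come from Biran's decomposition of $\cc\pp^2$ \cite{Biran01}, in the form used by Opshtein \cite{Opshtein}. We recall the argument, because we need to keep track of the line at infinity.

On $\cc^2$ put $t=\pi|z_1|^2$ and $s=\pi|z_2|^2$, with angles $\theta_1$ and $\theta_2$. Given $c>0$, we use on $\{t>0\}$ the coordinates
\[
x=c-t-s,\qquad\varphi=-\theta_1,\qquad s,\qquad\theta=\theta_2-\theta_1 ,
\]
in which $\omega_0=dx\wedge d\varphi+ds\wedge d\theta$.

\begin{lemma}\label{lem:handles}
Let $k\geq2$, $\rho'>\rho$ and $c=k\rho'$. There are a punctured surface $\Sigma$ of genus $(k-1)(k-2)/2$, a $1$-form $\gamma_0$ on $\Sigma$ such that $\tau=d\gamma_0$ is an area form of total area $k^2$, and a symplectic embedding
\[
\psi\colon\big(\Sigma\times\dd(\rho'),\ ds\wedge d\theta+d((\rho'-s)\gamma_0)\big)\to B(c)
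\]
with the following property. Around one puncture there are polar coordinates $(\xi,\varphi)$, $0<\xi<\xi_0$, with $\gamma_0=\xi\,d\varphi$. There, for $s\leq\rho$, the map $\psi$ is given by $x=(\rho'-s)\xi$ and preserves $\varphi$, $s$ and $\theta$.
\end{lemma}

\begin{proof}
Write $B(c)=\cc\pp^2\setminus L$, where $L=\{z_0=0\}$ and the Fubini--Study form $\omega$ gives lines area $c$. The group $\zz/k$ acts on the coordinate $z_0$. It fixes $L$ and preserves the Fermat curve $\Gamma$ of degree $k$. Put $\tau=\omega|_\Gamma/\rho'$. On the normal bundle of $\Gamma$ choose an invariant connection form $\alpha$ with $d\alpha=-\tau$, and give the disc bundle $\mathcal N=\{s<\rho'\}$ the form $d((s-\rho')\alpha)$. The equivariant neighbourhood theorem gives a symplectic embedding $\psi$ of a neighbourhood of the zero section.

Let $\Lambda$ be an invariant primitive of $\omega$ on $\cc\pp^2\setminus\Gamma$. The fibre circle is torsion in the homology of the circle bundle. So $\psi^*\Lambda=(s-\rho')\alpha+\zeta+df$, with $\zeta$ an invariant closed form on $\Gamma$ and $f$ an invariant function. Subtracting the differential of a cutoff of $f$ from $\Lambda$, we may assume that $f=0$ near $\Gamma$.

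The Liouville field of $(s-\rho')\alpha+\zeta$ satisfies $\dot s=s-\rho'$, so every point of $\mathcal N\setminus\Gamma$ flows into the domain of $\psi$. The Liouville field of $\Lambda$ is complete in negative time. Conjugating the two flows extends $\psi$ to an equivariant symplectic map on $\mathcal N$. It is injective, because a flow line crosses the boundary of a small tube around $\Gamma$ at most once. Comparing fixed point sets, $\psi^{-1}(L)$ is the union of the $k$ fibres over $\Gamma\cap L$.

Let $\Sigma=\Gamma\setminus L$ and pick $p\in\Gamma\cap L$. Trivialize $\mathcal N$ over $\Sigma\cup\{p\}$ so that $\alpha=d\theta-\gamma_0$, with $\gamma_0=\xi\,d\varphi$ near $p$. The formula in the statement defines a second symplectic embedding of a neighbourhood of the fibre over $p$, which also sends that fibre into $L$. It remains to make the two agree near the disc $\{s\leq\rho\}$ of this fibre.

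A Hamiltonian isotopy of $L$, extended to $\cc\pp^2$, makes them agree on a slightly larger disc. They then differ by a germ of symplectomorphism that fixes this disc pointwise. The disc is contractible, so by Moser's argument the germ is joined to the identity through such germs. The generating Hamiltonians can be taken to vanish to second order along $L$. Cutting them off gives a symplectomorphism of $\cc\pp^2$ that fixes $L$ and makes the two embeddings agree as required.
\end{proof}

\subsection{The absorbing region}

Let $g$ be as in \eqref{eq:g} and positive on $J$. Let $k\geq2$ and $N\geq1$ be integers, let $1<\lambda<2$, and put $\rho'=\lambda\rho$ and $c=k\rho'$.

\begin{defi}\label{def:W}
For $y\in J$, let $W_y\subset\cc^2$ be the domain
\[
0\leq s\leq c+\lambda N,\qquad
t\leq\max\Big(c-s,\ \frac{c+\lambda N-s}{N+1}\Big)+g(y)h(s).
\]
The \emph{absorbing region} is $\W=\{(z,v)\in\cc^2\times F\mid z\in\inte W_{y(v)}\}$, with the form $\omega_0+\omega_F$.
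\end{defi}

The moment image of $W_y$ is that of $B(c)$, with a bump over $\{s<\rho\}$ and a triangle over $\{s>c-\lambda\}$ attached. In particular
\begin{equation}\label{eq:volW}
\vol W_y=\lambda^2(k^2\rho^2+N)+g(y).
\end{equation}

\begin{prop}\label{prop:W}
If $(k-1)(k-2)/2\geq C_0(n+\nu+1)$, then $\W$ carries the charge $n+jm$ for every integer $0\leq j\leq k^2\rho^2+N$.
\end{prop}

\begin{proof}
We find a standard symplectic embedding in $\W$ of the disjoint union of one region as in Proposition~\ref{prop:trade} and $k^2\rho^2+N$ regions $B(c')\times F$ with $c'>1$. The result then follows from Lemma~\ref{lem:glue}, applying Proposition~\ref{prop:unit} to $j$ of the balls.

We use Traynor's theorem \cite{Traynor}: the preimage of an open moment triangle that is integral affinely equivalent to the triangle of $B(\lambda)$ contains a ball of any capacity less than $\lambda$.

\step{The balls}
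The attached triangle splits into $N$ such triangles, with vertices $(t,s)=(\lambda,c-\lambda)$, $(0,c+i\lambda)$ and $(0,c+(i+1)\lambda)$. This gives $N$ balls.

Next take $\Sigma$ and $\psi$ from Lemma~\ref{lem:handles}. Choose $k^2$ disjoint closed discs in $\Sigma$, each of area $\kappa$, where $1/\lambda<\kappa<1$. Over each of them the disc bundle is the ellipsoid with widths $\kappa\rho'$ and $\rho'$. It contains $B(\kappa\rho')$. Since $\kappa\rho'>\rho$, subdividing the moment triangle gives $\rho^2$ balls of capacity greater than $1$. We multiply all these balls by $F$.

\step{Reaching the bump}
Let $\Sigma'\subset\Sigma$ be the complement of the discs. Decrease $\xi_0$ so that $\{\xi<\xi_0\}\subset\Sigma'$. Let $\chi(\xi)$ be nonincreasing, equal to $1$ near $0$ and to $0$ near $\xi_0$. With $H=g(y)h(s)$, modify $\psi\times\mathrm{id}_F$ around the puncture by setting
\[
x=(\rho'-s)\xi-\chi(\xi)H .
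\]
This is increasing in $\xi$ and greater than $-H$, so we get an embedding in $\W$ whose image has grown only by points of the bump. Scaling $H$ to zero is an isotopy to the bundle map $\psi\times\mathrm{id}_F$, which avoids the balls. The pulled-back form is $ds\wedge d\theta+\omega_F+d\gamma$, with
\[
\gamma=(\rho'-s)\gamma_0+H\gamma_p,\qquad\gamma_p=-\chi\,d\varphi .
\]
Here $d\gamma_p\geq0$ has compact support and integral $1$.

\step{Moving the bump to the handles}
Choose a compact subsurface $\Sigma_1\subset\Sigma'$ of full genus with one boundary circle. Since $\Sigma'$ is connected, there is a $1$-form $\gamma_1$ such that $\gamma_1-\gamma_p$ has compact support in $\Sigma'$, and $d\gamma_1\geq0$ is supported in $\inte\Sigma_1$. Adding an exact form gives it the required shape near $\partial\Sigma_1$.

Choose also a compactly supported $1$-form $\gamma_2$ on $\Sigma'$ with $\gamma_2=\gamma_0$ on $\Sigma_1$ and $d\gamma_2\leq\tau$. Finally fix $0<\epsilon<\rho'-\rho$ and a compactly supported function $e(s)$ on $[0,\rho')$, with $0\leq e<\rho'-s$ and $e=\rho'-s-\epsilon$ for $s\leq\rho$. Put
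\[
\gamma'=(\rho'-s)\gamma_0-e(s)\gamma_2+H\gamma_1 .
\]

The coefficients of $\gamma$ and $\gamma'$ are functions of $s$ and $y$, which Poisson commute. For such a $1$-form, the associated $2$-form is symplectic as soon as the differential along $\Sigma$ is positive. This holds for $\gamma$, for $\gamma'$, and for their convex combinations. As $\gamma'-\gamma$ has compact support in $\Sigma'\times\dd(\rho')\times F$, Moser's argument gives a compactly supported isotopy between the two symplectic forms. On $\Sigma_1\times Y$ the second one is $\Omega_H+\epsilon\tau$. This is the region of Proposition~\ref{prop:trade}.
\end{proof}

\section{Construction of the symplectic forms}\label{sec:constr}

\subsection{Families of toric domains}

A toric domain in $\cc^2$ is the preimage under $(t,s)$ of the part of the first quadrant lying under the graph of a nonincreasing function on a compact interval. It is \emph{convex} if the function is concave. It is \emph{concave} if the function is convex and ends at the value zero. Its \emph{inradius} is the largest $w$ such that it contains $B(w)$. The domain $W_y$ is concave, with inradius $c$.

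We use three known results, where $e_j$ denotes the $j$-th ECH capacity.
\begin{itemize}
\item (\cite[Theorem 1.2 and Proposition 1.5]{CG}) Let $W$ be concave and $T$ convex. Then $\inte W$ embeds symplectically in $\inte T$ if and only if $e_j(W)\leq e_j(T)$ for all $j$. Any two symplectic embeddings $W\to\inte T$ are isotopic through symplectic embeddings.
\item (\cite[Theorem 1.4]{CCFHR}) A concave domain whose moment image is a polygon with rational slopes has finitely many weights $w_i$. They are at most its inradius, $\sum w_i^2$ is its volume, and
\[
e_j=\max\Big\{\sum d_iw_i\ \Big|\ d_i\in\zz_{\geq0},\ \sum(d_i^2+d_i)\leq2j\Big\}.
\]
\item (\cite[Proposition 5.6]{Hutchings}) For a convex domain, $e_j$ is the minimum of twice the mixed area of its moment image with a lattice polygon $P$. Here $P$ is convex, possibly degenerate, bounded by the axes and a nonincreasing path, and contains $j+1$ lattice points.
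\end{itemize}

\begin{lemma}\label{lem:toric}
Let $W_y$ and $T_y$, $y\in J$, be continuous families of concave and convex toric domains. Suppose that $\vol W_y<\vol T_y$, that $W_y$ has inradius at most $c$, and that $T_y$ has inradius at least $8c$. Then there are symplectic embeddings $\phi_y\colon W_y\to\inte T_y$ depending smoothly on $y$.
\end{lemma}

\begin{proof}
Fix $y$ and write $T=T_y$. Choose a rational polygonal concave domain $W'$ that contains $W_y$ in its interior, has inradius at most $2c$, and has $\vol W'<\vol T$. By the Cauchy--Schwarz inequality,
\[
\frac{e_j(W')^2}{\vol W'}+\frac{e_j(W')}{2c}\leq\sum(d_i^2+d_i)\leq2j .
\]

Let $P$ realize $e_j(T)$, and let $p_1$, $p_2$ be the lengths of its sides along the axes. Pick's formula gives $2j\leq2\operatorname{area}(P)+2(p_1+p_2)$. Minkowski's inequality gives $e_j(T)^2\geq2\operatorname{area}(P)\vol T$. Monotonicity of the mixed area gives $e_j(T)\geq8c\,p_i$. Hence
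\[
2j\leq\frac{e_j(T)^2}{\vol T}+\frac{e_j(T)}{2c}.
\]
So $e_j(W')\leq e_j(T)$ for all $j$, and a neighbourhood of $W_y$ embeds in $\inte T_y$.

The same embedding serves for all nearby parameters. Cover $J$ by finitely many overlapping intervals, each with one embedding. At an interior point $y$ of an overlap, the two embeddings of a slight dilate of $W_y$ in $\inte T_y$ are isotopic. By compactness this isotopy also serves for all parameters near $y$. We run through it while the parameter crosses a short interval around $y$.
\end{proof}

The next lemma recovers an embedding of a circle-invariant region from embeddings of its slices at each level of $y$.

\begin{lemma}(Suspension)\label{lem:susp}
Let $\Lambda$ and $\vartheta$ be $1$-forms on an oriented four-manifold $U$, such that $d(\Lambda+y\vartheta)$ is a positive symplectic form for each constant $y\in J$. Let $\phi_y\colon W_y\to(U,d(\Lambda+y\vartheta))$ be a smooth family of symplectic embeddings. Then $\W$ has a symplectic embedding in $\big(U\times F,\ \omega_F+d(\Lambda+y\vartheta)\big)$. It is isotopic to a bundle map whose image lies over a ball.
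\end{lemma}

\begin{proof}
Put $\Phi(z,v)=(\phi_{y(v)}(z),v)$. Each $W_y$ is star-shaped, so $\phi_y^*(\Lambda+y\vartheta)$ differs from a fixed primitive of $\omega_0$ by the differential of a function, which can be chosen smoothly in $y$. It follows that the pullback of the symplectic form by $\Phi$ is
\[
\omega_0+\omega_F+df\wedge dy
\]
for some function $f(z,y)$. The diffeomorphism of $\W$ that moves $v$ along the Hamiltonian flow of $y$ for time $\pm f(z,y)$ preserves $z$ and $y$. With the right sign it pulls $\omega_F$ back to $\omega_F-df\wedge dy$. Composing $\Phi$ with it gives a symplectic embedding.

For the isotopy, first scale $f$ to zero. Then shrink $z$ to $\epsilon z$ for a small $\epsilon$. Finally deform $\phi_y(\epsilon z)$ to $\phi_0(\epsilon z)$ by contracting $J$ to $0$.
\end{proof}

\subsection{Decomposition of the base}\label{ssec:base}

Tensoring $V$ by a line bundle changes none of $\pp(V)$, $u$ and $\Delta(V)$. The group $H^2(S;\zz)/rH^2(S;\zz)$ is finite, so we may fix the class of $c_1(V)$ in it.

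\step{The initial bundle}
There is a connected symplectic surface $C\subset S$ with $\nu=C\cdot C>0$, whose Poincar\'e dual is $-c_1(V)$ modulo $r$. Indeed, approximate $\sigma$ by a rational symplectic form, and let $\mathcal L$ be a prequantum line bundle for a multiple of that form. Fix any line bundle $E'$. By Donaldson's theorem \cite{Donaldson}, in Auroux's version \cite{Auroux}, for all large $l$ the bundle $E'\otimes\mathcal L^l$ has a section whose zero set is smooth, connected and approximately holomorphic. This zero set is then $\sigma$-symplectic. We take $E'=(\det V)^{-1}$ and $l$ divisible by $r$.

Write $|C|$ for the area of $C$, and $\tau_C=\sigma|_C/|C|$. A tube around $C$ has the form
\[
\{s\leq\delta_1\},\qquad\sigma=|C|\tau_C+d(s\alpha),\qquad d\alpha=-\nu\tau_C ,
\]
with $\nu\delta_1<|C|$. Fix $0<\delta_0<\delta_1$, and a function $\chi(s)$ equal to $-1$ near $0$ and to $0$ for $s\geq\delta_0$. Then $\ell=d(\chi\alpha)$ is a Thom form of $C$.

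Let $E$ be a line bundle with $c_1(E)=-\mathrm{PD}[C]$, with a connection whose Chern form is $-\ell$. Give $V^0=E\oplus\cc^{r-1}$ the sum connection $A^0$. Bundles of rank $r\geq2$ on $S$ are classified by $c_1$ and $c_2$. So, up to a twist, $V$ is obtained from $V^0$ by inserting the charge $q=\Delta(V)-\Delta(V^0)$.

Consider on $\pp(V^0)$ the form
\[
\omega^0=\sigma/a+\eta_{A^0}-\ell/r\ \in\ [\sigma]/a+u .
\]
In a local trivialization of $E$ it equals $\sigma/a+\omega_F+d(y\vartheta)$, with $d\vartheta=\ell$. Its horizontal part is $\sigma_y=\sigma/a+y\ell$, so it is symplectic for small $a$. Its volume is
\[
q^*=\int(\omega^0)^{r+1}=m\big(\vol(S)/a^2+\nu\overline{y^2}\big).
\]
By \eqref{eq:volume}, the inequality of Theorem~\ref{th:main} says exactly that $q<q^*$.

\step{The complement of the tube}
For $\delta_0<\delta<\delta_1$ let $S_\delta=S\setminus\{s<\delta\}$. The connection is flat over $S_\delta$, so a symplectic ball $B(c')$ in $(S_\delta,\sigma/a)$ lifts to a symplectic bundle map $B(c')\times F\to\pp(V^0)$.

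Let $p_j(X)$ be the supremum of the fraction of the volume of $X$ that can be filled by $j$ disjoint equal symplectic balls. Edtmair's theorem \cite[Theorem A]{Edtmair} states that $p_j(X)=1$ for all large $j$, whenever $X$ is a compact connected symplectic four-manifold with smooth boundary. We need it with a threshold that is uniform in $\delta$.

\begin{lemma}\label{lem:baire}
There are an open interval $I\subset(\delta_0,\delta_1)$ and an integer $j_0$ such that $p_j(S_\delta)=1$ for all $\delta\in I$ and $j\geq j_0$.
\end{lemma}

\begin{proof}
The sets $I_i=\{\delta\mid p_j(S_\delta)=1\text{ for all }j\geq i\}$ cover $(\delta_0,\delta_1)$. By Baire's theorem, one of them is dense in an open interval $I$. Each $I_i$ is closed under decreasing limits, because $S_{\delta'}\subset S_\delta$ for $\delta'>\delta$ and the volume is continuous in $\delta$. So this $I_i$ contains $I$.
\end{proof}

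\step{The tube}
Let $D\subset C$ be a disc of $\tau_C$-area $\kappa\in(\frac12,1)$, and let $U$ be the part of $\{s<\delta\}$ over its interior. Choose polar coordinates on $D$ and a trivialization with $\tau_C=d\xi\wedge d\varphi$ and $\alpha=d\theta-\nu\xi\,d\varphi$. Put
\[
s'=s/a+y(\chi(s)+1),\qquad t=\big(|C|/a+\nu(y-s')\big)\xi .
\]
For small $a$ the function $s'$ is increasing in $s$, and $\sigma_y=ds'\wedge d\theta+dt\wedge d\varphi$. This identifies $(U,\sigma_y)$, smoothly in $y$, with the interior of the convex toric domain
\[
T_y=\big\{s'\leq\delta/a+y,\quad t\leq\kappa\big(|C|/a+\nu(y-s')\big)\big\}.
\]
Its inradius is at least $\epsilon_0/a$, for a constant $\epsilon_0>0$ independent of $a$, $y$, $\delta$ and $\kappa$. Its volume is $\kappa v(y)$, where
\begin{equation}\label{eq:v}
v(y)=\frac{\vol(S)-\vol(S_\delta)}{a^2}+\frac{2|C|}{a}\,y+\nu y^2
\end{equation}
is the $\sigma_y$-volume of the whole tube.

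\subsection{Proof of Theorem~\ref{th:main}}

The condition is necessary by \eqref{eq:volume}. Conversely let $q<q^*$. Below, ``$a$ small'' and the implied constants never depend on $q$.

Let $n$ be the least integer with $n\equiv q\pmod m$ and $n\geq m(2|C|/a+\nu+1)$. Then $n=O(1/a)$, and
\[
g(y)=\frac nm+\frac{2|C|}{a}\,y+\nu\big(y^2-\overline{y^2}\big)
\]
is positive on $J$.

\step{The case $q<n$}
Write $q=q'+jm$ with $q'<m$ and $0\leq j\leq n/m$. For the form $\sigma/a$, a fixed Darboux ball outside the tube has volume of order $a^{-2}$. For small $a$ it contains disjointly $B(c_0)$ and $j$ balls of capacity $2$. Propositions~\ref{prop:unit} and~\ref{prop:neg} and Lemma~\ref{lem:glue} give a symplectic form on $\pp(V)$ in the class $[\sigma]/a+u$.

\step{The case $q\geq n$}
As $\delta$ runs over $I$, the number $\vol(S_\delta)/a^2$ runs over an open interval whose length and endpoints are of order $a^{-2}$. For small $a$, pick an integer $N_0\geq j_0$ in this interval. Let $N_1$ be the largest integer with
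\[
N_0+N_1<\frac{q^*-n}{m}.
\]
Since $(q-n)/m$ is an integer and $q<q^*$, we have
\begin{equation}\label{eq:count}
0\leq\frac{q-n}{m}\leq N_0+N_1 .
\end{equation}

Choose $\delta\in I$ such that
\[
N_0<\frac{\vol(S_\delta)}{a^2}<\frac{q^*-n}{m}-N_1 .
\]
By Lemma~\ref{lem:baire}, the interior of $(S_\delta,\sigma/a)$ contains $N_0$ disjoint balls of capacity greater than $1$. By \eqref{eq:v}, the difference $v-g$ does not depend on $y$, and
\[
v(y)-g(y)=\frac{q^*-n}{m}-\frac{\vol(S_\delta)}{a^2}>N_1 .
\]

Let $k\geq2$ be the least integer with $(k-1)(k-2)/2\geq C_0(n+\nu+1)$. Then $k^2=O(1/a)$. On the other hand $N_1$ is of order $a^{-2}$, because the tube contains $\{s\leq\delta_0\}$. So $N=N_1-k^2\rho^2$ is positive for small $a$. Form $W_y$ and $\W$ from $g$, $k$, $N$ and $\lambda$, as in Definition~\ref{def:W}. By \eqref{eq:volW}, if $\lambda$ and $\kappa$ are close enough to $1$, then for all $y\in J$
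\[
\vol W_y=\lambda^2N_1+g(y)<\kappa v(y)=\vol T_y .
\]
The inradius of $W_y$ is $c\leq2k\rho=O(a^{-1/2})$, so $8c\leq\epsilon_0/a$ for small $a$. Lemmas~\ref{lem:toric} and~\ref{lem:susp} now embed $\W$ symplectically in the part of $(\pp(V^0),\omega^0)$ over $U$.

The isotopy of Lemma~\ref{lem:susp} stays over $U$, so it avoids the $N_0$ regions $B(c')\times F$ over $S_\delta$. The embedding of the disjoint union is therefore standard. By \eqref{eq:count} we can write
\[
q=n+jm+j'm,\qquad0\leq j\leq N_1,\quad0\leq j'\leq N_0 .
\]
The region $\W$ carries the charge $n+jm$ by Proposition~\ref{prop:W}, and we apply Proposition~\ref{prop:unit} to $j'$ of the other regions. Lemma~\ref{lem:glue} gives a symplectic form on $\pp(V)$ in the class $[\sigma]/a+u$.

In both cases we multiply the form by $a$. It induces the natural orientation, since its volume is positive. \qed

\subsection{Proof of Theorem~\ref{th:weak}}

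Along a family $\omega_b$ the volume cannot vanish. So \eqref{eq:volume} gives $a(V)^2\Delta(V)\leq m\vol(S)$ when $\Delta(V)>0$.

Fix a small $\epsilon>0$. In Section~\ref{ssec:base}, take the tube so thin that $S_\delta$, with a small Darboux ball removed, has volume greater than $\vol(S)-\epsilon$. For small $a$, and for the form $\sigma/a$, the removed ball contains $B(c_0)$. By Edtmair's theorem the rest contains $\lfloor(\vol(S)-2\epsilon)/a^2\rfloor$ disjoint balls of capacity greater than $1$.

Suppose that $a^2\Delta(V)\leq m(\vol(S)-3\epsilon)$. For small $a$, these balls suffice to write $q=q'+jm$ with $q'<m$. Insert the connections of Propositions~\ref{prop:unit} and~\ref{prop:neg} in $A^0$, and call the resulting connection on $V$ simply $A$. By admissibility, the forms
\[
\omega_b=\sigma+b\,(\eta_A-\ell/r)
\]
are symplectic for $0<b\leq a$. So $a(V)\geq a$, for all $a$ below a threshold that depends on $\epsilon$ but not on $V$ and that satisfy the inequality above. Both assertions follow. \qed

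\section{Future directions}\label{sec:future}

\subsection{The threshold}
Our $a_0$ is not effective, since it depends on Lemma~\ref{lem:baire} and on Banyaga's theorem. Over $\cc\pp^2$, the jumping lines of \cite{Savelyev} suggest that some threshold is needed.

\begin{question}
Can one take $a_0=\infty$ when $S$ is minimal and is neither rational nor ruled?
\end{question}

\subsection{Compatibility with the fibration}
The absorbing region is the only place where our forms do not come from a connection on $V$.

\begin{question}
Is $a(V)^2\Delta(V)$ equal to $m\vol(S)$ for all large $\Delta(V)$?
\end{question}

\subsection{Other fibres and bases}
Proposition~\ref{prop:unit} relies on a semi-negative bundle over $\cc\pp^2$ whose top Segre class vanishes. We do not know what should replace it for other coadjoint orbits as fibres, or over bases of dimension six and higher.

\end{document}
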